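\documentclass[preprint,3p,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tV}{\widetilde{V}}

\title{A short correctness proof for simultaneous isotopic approximation of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr and Byrd extended the subdivision algorithm of Plantinga and Vegter from one plane curve to any number of curves. We give a short, self-contained proof that their algorithm is topologically correct. We hold the curves still and bend the subdivision around them. Each box then contains a chord diagram that is determined by its endpoints, so the intersections of the curves never have to be located. The argument treats all of the curves at once, and it uses the cross product test on one layer of neighboring boxes instead of two.
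\end{abstract}

\maketitle

\section{Introduction}

The algorithm of \citet{PV04,PV07} approximates a smooth plane curve by subdividing a square until some simple interval tests succeed. It then reads a polygon off the signs at the corners of the boxes. \citet{BB} extended this algorithm to several curves by adding a test that excludes parallel gradients, and they proved that the extension is topologically correct. The present paper gives a simpler proof of their theorem.

The problem is as follows. We are given $f_1,\dots,f_n\in\ZZ[x,y]$ whose real zero sets $V_1,\dots,V_n$ are smooth, meet transversely, and have no triple points. The algorithm returns piecewise-linear curves $A_1,\dots,A_n$. We must show that a single ambient isotopy carries every $V_i$ to $A_i$.

The difficulty comes from \emph{excursions}, in which a curve crosses an edge of the subdivision and returns through the same edge. The signs at the corners do not record an excursion, so two curves need not intersect in the box where their approximations do. Our approach is to bend the edges around the excursions. The main observation is that bending an edge around one curve does not change how often any other curve crosses it. After the bending, the whole theorem follows from one elementary fact about arcs in a disk.

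\subsection{Previous work}

The closest work is \citet{BB}, whose two-curve case first appeared in \citet{BB23}. Their proof first matches the intersections of two curves with those of the approximations. It treats transversal crossings (Proposition 14), missing intersections (Lemma 15 and Proposition 16), and shared edges (Lemmas 18--21, Proposition 22, and Lemma 23) separately. It then builds the isotopy for two curves (Theorem 24) and for $n$ curves (Theorem 38), relying on the single-curve theory of Plantinga and Vegter. We omit the matching altogether, and we assume none of these results. A different algorithm for the same problem, with stronger local requirements, is given by \citet{LSVY}.

Several of our ingredients are borrowed. The plan of removing excursions and then straightening, and the semicircle argument in Lemma~\ref{lem:semi}, are due to Plantinga and Vegter; see also \citet{BCGY} and \citet{LY}. The sign of the cross product along a curve, and the parity argument that keeps two excursions apart, are used by Burr and Byrd. Pushing an arc across a disk is a standard move in surface topology, and Lemma~\ref{lem:chords} is the disk case of the Alexander method \citep[Section 2.3]{FM}. Our contribution is Proposition~\ref{prop:bend} and the direct passage from it to the theorem.

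\subsection{Outline}

Section~\ref{sec:background} describes the algorithm and proves three elementary lemmas. Section~\ref{sec:main} bends the subdivision and proves the correctness theorem. Section~\ref{sec:example} illustrates the bending.

\section{Background}\label{sec:background}

After rescaling one coordinate, we take the input region $R$ to be a square. A \emph{subdivision} of $R$ is formed by repeatedly splitting squares into four, and its closed squares are the \emph{boxes}. Two boxes are \emph{neighbors} if they share a segment, and $\cN(B)$ is the union of $B$ and its neighbors. The subdivision is \emph{balanced} if the widths of neighbors differ by a factor of at most two. The corners of the boxes cut the sides of the boxes into \emph{edges}, whose union is the \emph{grid}.

On a balanced subdivision, the Plantinga and Vegter polygon $P_i$ has a \emph{vertex} at the midpoint of each edge whose ends get different signs from $f_i$. Zero counts as positive. In each box, the vertices are joined in pairs by disjoint segments. When a box has four vertices, two of them lie on one side, and these two are not joined to each other. A segment with both ends on one side of a box would run along that side. We draw it slightly inside the box, which changes the polygons by an ambient isotopy. The polygons then meet the grid only at their vertices.

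\subsection{Predicate details}

The predicate $C_0^f$ certifies that $f$ has no zero on a set $S$. The predicate $C_1^f$, and the predicate $C_1^\times$ for a pair $f,g$, certify respectively that
\[
\langle\nabla f(p),\nabla f(q)\rangle\neq0
\qquad\text{and}\qquad
\nabla f(p)\times\nabla g(q)\neq0
\qquad\text{for all }p,q\in S.
\]
We say that a predicate \emph{holds} on $S$ when the statement it certifies is true. It then holds on every subset of $S$.

Algorithm 3 of \citet{BB} ends with a balanced subdivision that has the following properties, where $i\ne j$.
\begin{enumerate}
\item[(S1)] If $V_i$ meets a box $B$, then $C_1^{f_i}$ holds on $B$.
\item[(S2)] If $V_i$ and $V_j$ both meet $B$, then $C_1^\times$ holds for $f_i,f_j$ on $\cN(B)$.
\item[(S3)] A box that meets $\partial R$ meets at most one of the curves.
\item[(S4)] In each box, at most one pair of polygons $P_i,P_j$ intersect.
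\end{enumerate}
Indeed, $B$ lies in a box $B_0$ that Step 1 accepted for the pair $f_i,f_j$. Acceptance requires $C_0$ or $C_1$ for each function, which gives (S1). If both curves meet $B_0$, it also requires $C_1^\times$ on $\cN_2(B_0)\cap13B_0$. Here $\cN_2$ adds two layers of neighbors, and $13B_0$ is $B_0$ dilated by $13$ about its center. This set contains $\cN(B)$ because the final subdivision is finer and balanced, which gives (S2). Step 2 gives (S3). Step 6 makes the neighborhoods of the intersections of the polygons disjoint, which gives (S4). For $n=2$, condition (S4) is vacuous, so their two-curve Algorithm 2 is covered as well.

Tests made inside $R$ cannot show that a curve which leaves and returns through $\partial R$ is connected outside of $R$ \citep[Section 4.1]{BCGY}. Burr and Byrd deal with this by invoking the boundary technique of \citet{BCGY}, which also tests boxes just outside of $R$. We spell out the form that we use. If a curve meets an edge in $\partial R$, then the reflection across that edge of the adjacent box is called a \emph{complementary box}, and it is also required to satisfy (S1) and (S3). Sufficiently small boundary boxes have this property. We write $\Omega$ for the union of $R$ and the complementary boxes.

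\subsection{Shared edges in approximations}

A \emph{snake} is a component $K$ of some $P_i\cap P_j$ that contains a vertex. (Burr and Byrd use this word for the boxes along $K$.) We show below that a snake is never a closed polygon, so it is a point or a path. By (S3) and (S4), it avoids $\partial R$, the other polygons, and the other snakes. Hence the snakes have thin, disjoint, closed disk neighborhoods $W_K$ such that $W_K$ lies in the boxes met by $K$, contains one arc of $P_i$ and one arc of $P_j$, and meets no other polygon.

The last step of the algorithm separates each snake. It replaces the two arcs in $W_K$ by polygonal arcs with the same ends. The new arcs cross once if their ends alternate around $\partial W_K$, and they are disjoint otherwise. Alternation is exactly the orientation test that Burr and Byrd apply at the two heads of the snake. The resulting curves are the output $A_1,\dots,A_n$.

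\subsection{Topological details}

We call $f$ \emph{monotone} on $B$ in the direction $v$ if $\partial_vf$ has no zero on $B$.

\begin{lemma}\label{lem:mono}
Let $B$ be a box.
\begin{enumerate}
\item[(a)] If $C_1^f$ holds on $B$, then $f$ is monotone on $B$ in at least one of any two perpendicular directions.
\item[(b)] If $C_1^\times$ holds for $f,g$ on $B$, then in each direction at least one of $f,g$ is monotone on $B$.
\item[(c)] Wherever $C_1^\times$ holds for $f,g$, the derivative of $g$ along the level curves of $f$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
A failure of (a) gives two perpendicular gradients, and a failure of (b) gives two parallel gradients. For (c), the derivative of $g$ along the tangent vector $(-\partial_yf,\partial_xf)$ is $\nabla f\times\nabla g$.
\end{proof}

\begin{lemma}\label{lem:semi}
Suppose that $C_1^f$ holds on both boxes adjacent to an edge $e$. Let $p\neq q$ be points of $e$ with $f(p)=f(q)=c$ and $f<c$ between them. Then an arc of the level curve $f=c$ joins $p$ to $q$. It is a graph over $[p,q]$, it lies on the side of $e$ toward which $f$ increases, and, apart from its ends, it lies in the open half-disk with diameter $[p,q]$.
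\end{lemma}

\begin{proof}
Take $e$ horizontal. By Rolle's theorem, $\partial_xf(z)=0$ for some $z\in(p,q)$. By Lemma~\ref{lem:mono}(a), we may therefore assume that $\partial_yf>0$ on both boxes. Let $r\ne p,q$ be a point of the upper semicircle with diameter $[p,q]$, which lies in the upper box. Since $r-p$ and $r-q$ are perpendicular, $f$ is monotone on this box in one of these directions. It increases in that direction because $\nabla f(z)$ points straight up. Hence $f(r)>c$. Each vertical segment from $(p,q)$ to the semicircle thus contains exactly one point with $f=c$. By the implicit function theorem, these points form the required arc.
\end{proof}

A \emph{chord diagram} in a closed disk is a finite family of simple arcs, called \emph{chords}, that meet the boundary exactly in their ends. The ends must be distinct, and two chords must be disjoint or have a single common point, at which they cross. We use two classical facts. A chord cuts a closed disk into two closed disks (the Jordan--Schoenflies theorem). A homeomorphism of a closed disk that fixes the boundary pointwise is isotopic to the identity relative to the boundary (Alexander's trick; see \citealp[Lemma 2.1]{FM}).

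\begin{lemma}\label{lem:chords}
Let $(\alpha_k)$ and $(\beta_k)$ be chord diagrams in a disk, where $\alpha_k$ and $\beta_k$ have the same ends. Suppose that no three of the $\beta_k$ cross pairwise. Then an isotopy of the disk that fixes the boundary takes every $\alpha_k$ to $\beta_k$.
\end{lemma}

\begin{proof}
Two chords cross exactly when their ends alternate, so the same pairs cross in both diagrams. By Alexander's trick, it suffices to prove the following: for such diagrams in two disks, a homeomorphism of the boundaries that matches the ends extends to a homeomorphism of the disks that matches the chords.

We induct on the number of chords. If there are none, we extend radially. Otherwise, the chords that cross $\alpha_1$ are pairwise disjoint. So $\alpha_1$ meets them in the order in which their ends occur along the boundary on one side of $\alpha_1$. The same is true for $\beta_1$. The map therefore extends over $\alpha_1$, taking it to $\beta_1$ and matching the crossing points. Cutting along $\alpha_1$ and $\beta_1$ leaves two pairs of disks with fewer chords.
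\end{proof}

\section{Approximating any number of curves}\label{sec:main}

In this section, we assume (S1)--(S4) and that no three curves have a common point in $R$.

\subsection{General position}

\begin{lemma}\label{lem:generic}
After an arbitrarily small ambient isotopy, and without changing the $P_i$, we may assume that no $f_i$ vanishes at a corner, that its zeros on each edge are simple, and that no two curves meet on the grid.
\end{lemma}

\begin{proof}
We replace $f_i$ by $f_i+\varepsilon_i$ for a small $\varepsilon_i>0$. The gradients and the signs at the corners are unchanged. A curve still misses each box or edge that it missed before, and no triple point appears. So our assumptions persist. When the $\varepsilon_i$ are chosen in turn, the three new conditions exclude only finitely many values of each.

At each point of $\Omega$, the $f_i$ that vanish there have independent gradients. A partition of unity therefore gives a vector field $X$, linear in $(\varepsilon_1,\dots,\varepsilon_n)$ and supported near $\Omega\cap\bigcup V_i$, such that $\langle X,\nabla f_i\rangle=-\varepsilon_i$ on a fixed neighborhood of $\Omega\cap V_i$ for every $i$. For small $\varepsilon_i$, the time-one flow of $X$ takes each $V_i$ to a set that agrees on $\Omega$ with the zero set of $f_i+\varepsilon_i$.
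\end{proof}

\subsection{Bending the subdivision}

\begin{proposition}\label{prop:bend}
In the situation of Lemma~\ref{lem:generic}, there is an ambient isotopy $\Theta_t$ such that the curves $\tV_i=\Theta_1(V_i)\cap R$ have the following properties.
\begin{enumerate}
\item[(a)] $\tV_i$ crosses once each edge that carries a vertex of $P_i$, and it misses all other edges. No two of the $\tV_i$ meet on the grid.
\item[(b)] In each box, $\tV_i$ consists of disjoint arcs that join the same pairs of edges as the segments of $P_i$.
\item[(c)] Let $j\neq i$. A connected piece of $\tV_i$ that is covered by boxes meeting both $P_i$ and $P_j$ is not a closed curve. It meets $\tV_j$ in at most one point, where the curves cross.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Pockets.} Let $e$ be an edge on which some $f=f_i$ has at least two zeros. By Rolle's theorem and Lemma~\ref{lem:mono}(b), every other $f_j$ has at most one zero on $e$. Changing the sign of $f$ if necessary, we assume that $f>0$ at one end of $e$, and we number the zeros $z_1,\dots,z_k$ from that end.

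Fix a small $\delta>0$. Each of the intervals $[z_1,z_2],[z_3,z_4],\dots$ extends slightly to an interval $[p,q]$ with $f(p)=f(q)=\delta$ and $f<\delta$ in between. Lemma~\ref{lem:semi} joins $p$ to $q$ by an arc of the level curve $f=\delta$. We call this arc a \emph{rim}, the interval $[p,q]$ its \emph{base}, and the disk between them a \emph{pocket} of $f_i$. A pocket lies in one box, possibly a complementary box, and it meets the boundary of that box only in its base. Since $\delta$ is small, the bases are disjoint, they contain no further zeros of $f$, and their ends lie on no curve. Since there are no triple points, we may also assume that no two curves meet on a rim. We make this construction on every such edge.

The pockets are pairwise disjoint. To see this, consider two pockets in the same box. If they belong to the same function, then their rims are distinct arcs of its nonsingular level curves, so the rims are disjoint. If they belong to different functions, then the rims meet at most once, and transversely, by Lemma~\ref{lem:mono}(c). But one rim starts and ends outside of the other pocket and misses its base, so the rims cross an even number of times. They are again disjoint. Finally, neither pocket contains the other, because their bases are disjoint.

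\emph{Bending.} Replace every base by its rim, so that each edge $e$ becomes a bent edge $e'$. Each box $B$ becomes a bent box $B'$ by losing the pockets inside it and gaining those that rest on its edges from outside. Since the pockets are disjoint, pushing every rim across its pocket onto its base defines an ambient isotopy $\Theta_t$, supported near the pockets. It takes each $e'$ to $e$ and each $B'$ to $B$. So it suffices to examine the original curves on the bent subdivision.

\emph{Proof of (a).} With $e$ as above, $f_i$ has no zero on $e'$ except for $z_k$ when $k$ is odd. Any other $f_j$ has at most one zero on a base $[p,q]$ and, by Lemma~\ref{lem:mono}(c), at most one zero on its rim. These zeros are simple, so each exists exactly when $f_j(p)f_j(q)<0$. Hence $f_j$ has as many zeros on $e'$ as on $e$. Every function therefore has at most one zero on each bent edge. This zero is simple, so it exists exactly when the signs at the two ends differ. The last claim of (a) follows from Lemma~\ref{lem:generic} and the choice of $\delta$.

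\emph{Proof of (c).} If a box $B$ meets $P_i$ and $P_j$, then it meets $V_i$ and $V_j$. By (S3), it avoids $\partial R$, so $B'\subseteq\cN(B)$. By (S2) and Lemma~\ref{lem:mono}(c), $f_j$ has nonzero derivative along any connected piece of $V_i$ that is covered by such bent boxes. Thus $f_j$ is strictly monotone along the piece, which proves (c).

\emph{Proof of (b).} Write $f=f_i$. A closed component of $V_i$ in $B'$ would surround an extremum of $f$. By (S1), this extremum lies in a box that $V_i$ misses. That whole box would then be surrounded, but no corner lies in the interior of $B'$. So $V_i\cap B'$ consists of disjoint arcs. By (a), their ends correspond to the vertices of $P_i$ on $B$, and we are done if there are at most two vertices.

Suppose that there are more. By Lemma~\ref{lem:mono}(a), we may assume that $\partial_yf>0$ on $B$. Then each vertical side carries at most one vertex, and the signs at the four corners of $B$ cannot alternate. So a horizontal side carries two vertices. Using the symmetry $(y,f)\mapsto(-y,-f)$, we take it to be the top. If the signs along the top are $-,+,-$, then both vertical sides are negative, so the bottom has signs $-,+,-$ as well, and we apply the symmetry again. Thus we may assume that the top has signs $+,-,+$. It follows that $f<0$ on the vertical midline $m$ of $B$. The signs at the corners down either vertical side, followed by the sign at the foot of $m$, change only once. So there are exactly four vertices.

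The segment $m$ meets no pocket. By Lemma~\ref{lem:semi}, a pocket on a vertical edge is too shallow to reach $m$, and a pocket on half of a horizontal side lies to one side of $m$. A pocket on an undivided bottom side belongs to $f$ by Lemma~\ref{lem:mono}(b), since $f$ is not monotone horizontally. If it met $m$, then, as $\delta$ is small, the foot of $m$ would lie between two consecutive zeros of $f$. Lemma~\ref{lem:semi} would then give a zero of $f$ on $m$, which is impossible.

Hence $m$ crosses $B'$, misses $V_i$, and separates the two ends on the top. These ends are not joined to each other, so the pairing is that of $P_i$.
\end{proof}

\subsection{Topological correctness}

We now prove Theorem 38 of \citet{BB} and, for $n=2$, their Theorem 24. The output lies in $R$ while the curves need not, so we state explicitly how the isotopy takes one to the other.

\begin{theorem}\label{thm:main}
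Let $f_1,\dots,f_n\in\ZZ[x,y]$, and let $R$ be an axis-parallel rectangle with integer corners. Suppose that, within $R$, the curves $V_i$ are nonsingular, meet transversely, and have no triple points, and that no two of them meet on $\partial R$. Let $A_1,\dots,A_n$ be the output of the algorithm. For every neighborhood $U$ of $\Omega\supseteq R$, there is an ambient isotopy $\Phi_t$, supported in $U$, such that
\[
\Phi_1(V_i)\cap R=A_i\qquad\text{for all }i.
\]
If no curve meets $\partial R$, then we may take $U=R$, and $\Phi_1(V_i\cap R)=A_i$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:generic} and Proposition~\ref{prop:bend}, and we refer to the conclusions of the proposition as (a), (b), and (c). By (b), a closed snake would give a closed component of some $\tV_i$ that contradicts (c). So no snake is closed, as promised. Three more isotopies, each preserving $R$, complete the proof.

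\emph{Along the edges.} By (a) and (S4), at most two of the $\tV_i$ cross any edge. Wherever $P_i$ and $P_j$ share a vertex, move its two copies slightly apart along the edge, into the order in which $\tV_i$ and $\tV_j$ cross that edge. We change the polygons only inside the disks $W_K$, and in such a way that two segments that coincided or shared an end become disjoint or cross once. Call the results $Q_1,\dots,Q_n$. In each box, their arcs form a chord diagram. No three of these arcs cross pairwise, since they would belong to three different polygons and violate (S4). The orders now agree on every edge. So, by an isotopy that preserves every box, we can slide each $\tV_i$ until it crosses the grid at the same points as $Q_i$.

\emph{Inside the boxes.} By (b) and (c), the arcs of $\tV_1,\dots,\tV_n$ in a box form a chord diagram with the same ends as the diagram of $Q_1,\dots,Q_n$. Applying Lemma~\ref{lem:chords} in every box takes each $\tV_i$ to $Q_i$. These last two isotopies preserve every box, so (c) now holds for the $Q_i$.

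\emph{Along the snakes.} The curves $Q_i$ and $A_i$ agree outside of the disks $W_K$. If $K$ is a snake of $P_i$ and $P_j$, then $W_K$ is covered by boxes that meet both polygons. By (c), the arcs of $Q_i$ and $Q_j$ in $W_K$ form a chord diagram. By construction, the arcs of $A_i$ and $A_j$ form a chord diagram with the same ends. Applying Lemma~\ref{lem:chords} in every $W_K$ takes each $Q_i$ to $A_i$.

All of these isotopies can be supported in $U$. If no curve meets $\partial R$, then they can all be supported in $R$.
\end{proof}

\begin{remark}
The proof uses only (S1)--(S4), so some of the work in the algorithm can be dropped. It suffices to test $C_1^\times$ on $\cN(B)\cap5B$ in place of $\cN_2(B)\cap13B$. Step 5 of Algorithm 3, which makes the boxes of each snake form a disk, is unnecessary. Step 6 may stop as soon as (S4) holds.
\end{remark}

\section{Example}\label{sec:example}

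Consider $f_1=100y+10(2x-1)^2-1$ and $f_2=2x-1$ on the boxes $B_+=[0,1]\times[0,1]$ and $B_-=[0,1]\times[-1,0]$, and suppose that no side of these boxes is divided. The predicate $C_1$ holds for both functions on both boxes, and the cross product of the gradients is always $-200$. The curves intersect at $(\frac12,\frac1{100})$, which lies on an excursion of $V_1$ into $B_+$. The polygons, however, cross at $(\frac12,-\frac12)\in B_-$.

There is one pocket, $B_+\cap\{f_1\le\delta\}$. The line $V_2$ enters it through the base and leaves through the rim, so $V_2$ crosses the bent edge once, just as it crossed the straight edge. The pocket belongs to the bent box $B_-'$, and it brings the intersection with it. In $B_-'$, the curves form the same chord diagram as the polygons do in $B_-$.

\end{document}
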